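\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}
\title{A universe of unique witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{implicitly constructible universe} $\Imp$ is built like G\"odel's $L$, except that each level collects those subsets of the previous one that are the \emph{only} solution of a first-order condition. Hamkins and Leahy asked whether $\Imp$ can have large cardinals and whether forcing can put arbitrary sets into it. We answer both questions: given two supercompact cardinals, some class forcing extension satisfies $V=\Imp$ and preserves all larger supercompact cardinals. Thus $\Imp$ can have a proper class of supercompact cardinals. We also show that Carl, Schlicht, and Welch's description of the recognizable closure for countable ordinals does not extend to arbitrary ordinals. The guiding idea comes from higher-order computability theory, where a recursion that only asks for unique witnesses can recover full second-order quantification.
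\end{abstract}
\maketitle

\section{Introduction: unique witnesses and large cardinals}
We show that a universe with many large cardinals can be generated by \emph{implicit definitions} alone. This section explains the problem, the earlier work, and the idea of the proof. Background is gathered in Section~\ref{prelim} and the proofs are in Section~\ref{main}.

\medskip

First of all, a subset $X$ of a transitive set $M$ is \emph{implicitly definable} over $M$ if, for some formula $\varphi$ with parameters in $M$, it is the only subset with $(M,\in,X)\models\varphi$. Hamkins and Leahy \cite{HL} let $\Imp_{\alpha+1}$ consist of the sets implicitly definable over $\Imp_\alpha$, starting from $\emptyset$ and taking unions at limits. The union $\Imp$ of all levels is an inner model of $\mathsf{ZF}$ with $L\subseteq\Imp\subseteq\HOD$. Two of the questions that close \cite{HL} are as follows.
\begin{center}
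\emph{Can $\Imp$ have measurable cardinals?}

\smallskip
\emph{Can arbitrary sets be put into the $\Imp$ of a forcing extension?}
\end{center}

Secondly, the known ways to enlarge $\Imp$ are of two kinds. One may force over $L$ with a poset that has only one generic filter in the extension. This yields $\Imp\ne L$ (\cite{HL}) and the failure of the continuum hypothesis in $\Imp$ (\cite{GH}), but it needs a poset that already lies in $\Imp$. One may also use the uniqueness of canonical objects. Thus $0^\sharp\in\Imp$, as reported in \cite{HL}, and a single measurable cardinal can be handled through the uniqueness of the measure in $L[U]$.

The strongest results of the second kind known to us are due to Carl, Schlicht, and Welch \cite{CSW}. They call $z\subseteq\alpha$ \emph{recognizable} if it is the only subset of $\alpha$ satisfying, in $L[z]$, a given $\Sigma_1$-formula with ordinal parameters. Given a measurable cardinal above a Woodin cardinal, iterating relative recognizability on subsets of a countable ordinal produces exactly its subsets in $M^\infty$. The latter model results from iterating the least measure of $M_1$ through the ordinals. They leave open whether this extends to arbitrary ordinals.

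\medskip

Thirdly, our results are as follows.
\begin{thm}\label{A}
Let $\kappa_0<\kappa_1$ be supercompact. There is a class forcing extension that satisfies $\ZFC+V=\Imp$ and in which every supercompact cardinal above $\kappa_1$ remains supercompact.
\end{thm}
So a single extension puts \emph{every} set into $\Imp$. Moreover, if a proper class of supercompact cardinals is consistent, then it is consistent that $\Imp$ has one. The first step of the proof already gives a result about set forcing.
\begin{thm}\label{B}
Let $\kappa$ be supercompact and $x\in V_\kappa$. A poset of size $\kappa$ forces that there is a recognizable $z\in\Imp$ such that $L[z]$ contains $x$ and all reals.
\end{thm}
Large cardinals above $\kappa$ survive this forcing, and $M_1^\sharp\in L[z]\setminus M^\infty$. Hence the theorem of \cite{CSW} does not extend to arbitrary ordinals.

\medskip

Fourthly, our strategy comes from Normann and Sanders \cite{NS}. They show that Kleene's quantifier $\exists^3$ is computable from $\exists^2$, a well-ordering of the reals, and a functional $\Omega$ that is only guaranteed to work on sets with at most one element. Their algorithm is a transfinite recursion in which earlier answers cut each new search down to at most one witness. The step from $\Imp_\alpha$ to $\Imp_{\alpha+1}$ is a set-theoretic $\Omega$, while iterating full second-order definability produces $\HOD$ (\cite{MS}). We run such a recursion along the regular cardinals $\mu$. Given the earlier answers, the question asked at $\mu$ has exactly one answer $w_\mu$, and $w_\mu$ well-orders the power set of $\mu$. Since no well-ordering is given to us, forcing must supply it.

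\medskip

Finally, we use several ideas from the literature. The first answer comes from combining theorems of Caicedo--Veli\v{c}kovi\'c \cite{CV} and Asper\'o \cite{As}. Coding by canonical functions appears in \cite{AF,FH}, and our closure argument follows the pattern of \cite{BJW,FH}. The main difficulty is at a singular cardinal $\lambda$, where the earlier answers only describe bounded subsets of $\lambda$. There we use Silver's argument \cite{Si}, Viale's covering matrices \cite{Vi}, and colourings that reflect at suitable cofinalities. We choose these cofinalities in the spirit of \cite{AC}.

\section{Preliminaries}\label{prelim}
\subsection{Implicit definitions}
We identify sets of ordinals with their characteristic functions, and we code relations and sequences by G\"odel pairing. The set of ordinals below $\mu$ of cofinality $\nu$ is $E^\mu_\nu$. A cardinal $\rho$ is \emph{plain} if it is the successor of a regular cardinal $\rho^-\ge\omega_2$. A set is \emph{Easton} if it is bounded below every inaccessible cardinal.

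\begin{defi}
Let $z$ be a set of ordinals. A set $w\subseteq\alpha$ is \emph{pinned down} by $z$ if it is the only subset of $\alpha$ with $L_\beta[w,z]\models\varphi(w,z)$, for some cardinal $\beta>\alpha,\sup z$ and some formula $\varphi$ with ordinal parameters.
\end{defi}
We usually describe $\varphi$ as a statement about $L[w,z]$ that only concerns sets of bounded size, so that any large regular $\beta$ will do.

\begin{lemma}\label{pin}
If $z\in\Imp$ pins down $w$, then $w\in\Imp$.
\end{lemma}
\begin{proof}
Consider the ramified language for $L_\beta[w,z]$. Its terms and sentences form a set in $L$ that does not depend on $w$ or $z$. Truth is determined from $w$ and $z$ by recursion on a well-founded relation in $L$. So the set $T$ of true sentences is the only set that contains $\varphi$ and satisfies the recursion clauses for $z$ and for the subset of $\alpha$ that it describes itself. This condition is first-order over any level of $\Imp$ containing $z$ and $L_{\beta+\omega}$. Hence $T\in\Imp$, and so $w\in\Imp$.
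\end{proof}

\subsection{Two theorems on $H(\omega_2)$}
The first theorem is the local form of \cite[Theorem 1]{CV}, and is what the proof given there establishes.
\begin{thm}[Caicedo--Veli\v{c}kovi\'c]\label{cv}
There is a sentence $\sigma$ such that $\mathsf{BPFA}$ implies $H(\omega_2)\models\sigma$, and such that $\ZFC$ proves: if $H(\omega_2)\models\sigma$, then $H(\omega_2)$ is the only transitive model of $\sigma$ of height $\omega_2$.
\end{thm}
To recall why, fix a ladder system on $\omega_1$. In \cite{CV} one defines when a triple of ordinals in $(\omega_1,\omega_2)$ of cofinality $\omega_1$ is \emph{stabilized} and when it \emph{codes} a real. A coded real can be read off from any witness that the triple is stabilized. The sentence $\sigma$ says that, for every ladder system, all triples are stabilized and all reals are coded. It also includes $\mathsf{MA}_{\omega_1}$, a finite part of $\ZFC^-$, and `the largest cardinal is $\omega_1$'. Using a ladder system from the given transitive model, one sees that this model contains all reals. By almost disjoint coding it then contains all subsets of $\omega_1$.

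\begin{thm}[Asper\'o \cite{As}]\label{asp}
If $\kappa$ is supercompact, then a poset of size $\kappa$ forces $\mathsf{PFA}$ together with a well-ordering of $H(\omega_2)$ that is definable over $(H(\omega_2),\in)$ without parameters.
\end{thm}

\subsection{Preserving supercompactness}
We use standard facts on reverse Easton iterations from \cite{Cu}. Below, $\mathsf{GCH}$ means that $2^\chi=\chi^+$ for all $\chi\ge\omega_1$.

\begin{lemma}\label{lift}
Assume $\mathsf{GCH}$. Let $\PP$ be an iteration along the regular cardinals with Easton supports, and let $G$ be generic. Suppose that for all regular $\theta\ge\omega_1$, the poset $\PP_{\le\theta}$ is $\theta^+$-cc of size at most $\theta^+$, and all $\theta$-sequences of ordinals in $V[G]$ lie in $V[G_{\le\theta}]$.

Let $\theta\ge\kappa$ be regular. Let $j:V\to M$ be a $\theta^{+3}$-supercompactness embedding for $\kappa$ with $j(\PP)_{\le\theta^+}=\PP_{\le\theta^+}$. Suppose that some condition in $j(\PP_{\le\theta})$, trivial below $j(\kappa)$, forces the generic filter $H$ to include $j[H_{\le\theta}]$. Then $\kappa$ is $\theta$-supercompact in $V[G]$, by an embedding $i$ such that $i(G)$ agrees with $G$ below $\theta$.
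\end{lemma}
\begin{proof}
Force to get such an $H$ extending $G_{\le\theta^+}$, and lift $j$ to $V[G_{\le\theta}]\to M[H]$. The normal measure derived from $j[\theta]$ measures all subsets of $\mathcal P_\kappa(\theta)$ in $V[G]$. It is computed from $H$ and the restriction of $j$ to $\theta^+$ many names, so it lies in $M[H]$. Having size $\theta^+$, it lies in $M[G_{\le\theta^+}]\subseteq V[G]$. The last assertion holds because the factor map from its ultrapower fixes all ordinals up to $\theta$.
\end{proof}

\section{Main results}\label{main}
We build models $V_1\subseteq V_2\subseteq V_3\subseteq V_4$ as follows.
\begin{itemize}
\item In $V_1$, the first witness is available (Section~\ref{s1}).
\item We introduce the poset that adds each later witness (Section~\ref{s2}).
\item In $V_2$, we add the colourings needed at singular cardinals (Section~\ref{s3}).
\item In $V_3$, we add a witness at every regular $\mu\ge\omega_3$ (Section~\ref{s4}).
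\item In $V_4$, we collapse $\kappa_1$ and connect the witnesses (Section~\ref{s5}).
\item We show that $V_4$ satisfies $V=\Imp$ (Section~\ref{s6}).
\end{itemize}

\subsection{The first witness}\label{s1}
The set $H(\omega_2)$ has many codes as a set of ordinals. We use a well-ordering to select one of them.

\begin{lemma}\label{first}
Suppose that $H(\omega_2)$ satisfies $\sigma$ and has a well-ordering defined over it by a formula $\psi$ without parameters. Then $\emptyset$ pins down a set $z_0$ such that $H(\omega_2)$ belongs to $L[z_0]$ and has size $\omega_2$ there.
\end{lemma}
\begin{proof}
Let $\alpha$ be the length of the well-ordering, and let $z_0$ be the resulting copy of $\in$ on $\alpha$. Then $(\alpha,z_0)$ is isomorphic to a transitive model of $\sigma$ of height $\omega_2$, and $\psi$ defines in it the usual order of $\alpha$. By Theorem~\ref{cv}, no other relation on $\alpha$ has these two properties. In $L[z_0]$, take an elementary submodel of $H(\omega_2)$ of size $\omega_2$ that includes $\omega_2$. It is transitive, so it equals $H(\omega_2)$.
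\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Make the transitive closure of $x$ countable by small forcing. Then apply Theorem~\ref{asp} and Lemmas \ref{first} and~\ref{pin}. A set pinned down by $\emptyset$ is recognizable.
\end{proof}

Towards Theorem~\ref{A}, apply Theorem~\ref{asp} at $\kappa_0$. Then force $\mathsf{GCH}$ by the usual iteration starting at $\omega_3$, which preserves supercompactness (\cite{Me}). Call the result $V_1$. No forcing after Asper\'o's adds $\omega_1$-sequences of ordinals, so Lemma~\ref{first} applies to all our models with the same $z_0$.

\subsection{Markings and the coding poset}\label{s2}
We show how a suitable partial function on $\mu$ can be made to determine all subsets of $\mu$.

Let $\mu>\omega_1$ be regular. For $0<\eta<\mu^+$, fix a surjection $\pi_\eta:\mu\to\eta$ and put $f_\eta(\gamma)=\otp\pi_\eta[\gamma]$. Put $f_0=0$. Modulo clubs, these canonical functions are independent of the surjections and strictly increasing in $\eta$.

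\begin{defi}
A \emph{marking} of $\mu$ is a partial map $m$ from the nonzero limit ordinals below $\mu$ to $\mu\times2$. Ordinals in its domain are \emph{marked}. Put
\[
S_{\eta,b}=\{\gamma<\mu: m(\gamma)=(f_\eta(\gamma),b)\}.
\]
A function $w:\mu^+\to2$ \emph{obeys} $m$ if every $S_{\eta,1-w(\eta)}$ is nonstationary.
\end{defi}
When we say that $w$ obeys $m$ in an inner model, we also require that this model computes $\mu^+$ correctly. Obedience is then upward absolute. The source of uniqueness is the following immediate fact.
\begin{equation}\tag{U}\label{U}
\text{If every $S_{\eta,w(\eta)}$ is stationary, then no $w'\ne w$ obeys $m$.}
\end{equation}
A $\diamondsuit(S)$-sequence yields a marking with domain within $S$ for which all $S_{\eta,b}$ are stationary: read the guess at $\gamma$ as a well-ordering and a bit, and record the order type and the bit.

\begin{defi}
Let $A:\mu^+\to2$. A condition in $\Code(\mu,m,A)$ is a triple $q=(u,h,\langle c_\eta:\eta\in u\rangle)$. Here $0\in u\subseteq\mu^+$, $|u|<\mu$, $h<\mu$, and each $c_\eta$ is a closed set of ordinals with maximum $h$. We call $h$ the \emph{top}. Define a partial function $w_q$ by
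\[
w_q(2\cdot\xi)=A(\xi),\qquad
w_q(\mu\cdot\xi+2\cdot\beta+1)=
\begin{cases}1&\text{if }\beta\in c_\xi,\\0&\text{otherwise,}\end{cases}
\]
where the second clause applies when $\xi\in u$ and $\beta\le h$. We require that whenever $\eta\in u$ and $c_\eta$ meets $S_{\eta,b}$, the value $w_q(\eta)$ is defined and equals $b$. A stronger condition enlarges $u$ and end-extends each $c_\eta$.
\end{defi}
We can \emph{pad} $q$ to any larger $u'$ and any successor $h'>h$, by adding $h'$ to each old $c_\eta$ and letting the new ones be $\{h'\}$. So a generic filter gives a total function $w=\bigcup w_q$ and clubs $C_\eta\subseteq\mu$ with $C_\eta\cap S_{\eta,1-w(\eta)}=\emptyset$.

\begin{lemma}\label{code}
Let $\mu^{<\mu}=\mu$ and $H(\mu^+)\subseteq L[A]$. Then $\Code(\mu,m,A)$ is $\mu^+$-cc, and every subset of $\mu$ in the extension lies in $L[w]$. The same holds if the sets $u$ are required to lie in a given inner model.
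\end{lemma}
\begin{proof}
If two conditions have the same top and agree on their common coordinates, then their union is a condition. So the $\Delta$-system lemma gives the chain condition, and each subset of $\mu$ has a name in $H(\mu^+)$. Both $A$ and $\langle C_\eta:\eta<\mu^+\rangle$ lie in $L[w]$. A condition is in the generic filter just in case $c_\eta=C_\eta\cap(h+1)$ for all $\eta\in u$. Hence $L[w]$ can evaluate the name.
\end{proof}

Now let $\mu=\nu^+=\mu^{<\mu}$ with $\nu$ regular, and enumerate ${}^{<\nu}\mu$ in type $\mu$. An ordinal $\gamma\in E^\mu_\nu$ is \emph{approachable} if it is the limit of a $\nu$-sequence whose proper initial segments are enumerated before $\gamma$. Such ordinals form a stationary set. If $\nu^{<\nu}=\nu$, they include all of $E^\mu_\nu$ on a club.

\begin{lemma}\label{succ}
In this setting, suppose that all marked ordinals have cofinality $\nu$ and that each $S_{\eta,b}$ has stationarily many approachable members. Then $\Code(\mu,m,A)$ is ${<}\nu$-closed, adds no $\nu$-sequences of ordinals, and keeps each $S_{\eta,w(\eta)}$ stationary.
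\end{lemma}
\begin{proof}
A decreasing sequence of length below $\nu$ has a greatest lower bound. Take unions and add the supremum of the tops, which is unmarked if it is new.

Let $w_q(\eta)=b$, let $\dot C$ name a club, and let $D_i$ be dense open for $i<\nu$. Take an elementary submodel $N$ of size $\nu$ of a large well-ordered structure, containing these data, with $\gamma=N\cap\mu\in S_{\eta,b}$ approachable via $\langle\gamma_i:i<\nu\rangle$. Put $q_0=q$ and take greatest lower bounds at limits. Let $q_{i+1}$ be the least extension of $q_i$ in $D_i$ that has top above $\gamma_i$ and decides a member of $\dot C$ above $\gamma_i$. Every $q_i$ lies in $N$, so the tops converge to $\gamma$.

For $\eta'\in N\cap\mu^+$ we have $f_{\eta'}(\gamma)=\otp(N\cap\eta')$. So for such $\eta'$, $\gamma\in S_{\eta',b'}$ only if $(\eta',b')=(\eta,b)$. Taking unions and adding $\gamma$ therefore gives a condition. It lies in every $D_i$ and forces $\gamma\in\dot C$.
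\end{proof}

\subsection{Reflecting colourings}\label{s3}
We add partitions of $\lambda^+$ whose stationarity can be verified using only bounded subsets of $\lambda$.

\begin{defi}
Let $\rho$ be plain. A colouring $c:\alpha\to\rho$ is \emph{$\rho$-reflecting} if for every $\beta\le\alpha$ of cofinality $\rho$, each colour occurs on a stationary subset of $E^\beta_\omega$.
\end{defi}

\begin{lemma}\label{prep}
There is a class forcing extension $V_2$ of $V_1$, with no new $\omega_1$-sequences of ordinals, in which the following hold.
\begin{enumerate}
\item $\mathsf{GCH}$ holds, and so does $\diamondsuit(E^\mu_{\mu^-})$ for every plain $\mu$.
\item For every singular $\lambda$, there are cofinally many plain $\rho<\lambda$ such that $\lambda^+$ has a $\rho$-reflecting colouring.
\item There is a well-ordering $\lhd$ of the universe such that every supercompact cardinal of $V_1$ has, for all large regular $\chi$, a $\chi$-supercompactness embedding $j$ for which $(H(\chi),\lhd)$ is an initial segment of both $\lhd$ and $j(\lhd)$.
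\end{enumerate}
\end{lemma}
\begin{proof}
In $V_1$, let $\rho<\chi$ with $\rho$ plain and $\chi$ regular. Call $\rho$ \emph{active at $\chi$} if every $\rho$-supercompact $\kappa\le\rho$ is $\chi'$-supercompact for all regular $\chi'<\chi$. Then $\rho$ is also active at all regular cardinals between $\rho$ and $\chi$.

\begin{claim}
If $\lambda$ is singular, cofinally many $\rho<\lambda$ are active at $\lambda^+$.
\end{claim}
Suppose that a plain $\rho_0<\lambda$ is not active, with least counterexample $\kappa$. Let $\chi\in(\rho_0,\lambda)$ be the least regular cardinal such that $\kappa$ is not $\chi$-supercompact. A counterexample $\kappa'$ for $\chi^+$ would satisfy $\kappa<\kappa'\le\chi$. Then $\kappa$ is ${<}\kappa'$-supercompact and $\kappa'$ is $\chi^+$-supercompact, so $\kappa$ is $\chi$-supercompact. This is false, so $\chi^+$ is active, which proves the claim.

\medskip

Iterate with Easton support, forcing with $\mathbb F_\chi\times\Add(\chi,1)$ at each regular $\chi\ge\omega_3$. A condition in $\mathbb F_\chi$ consists of a length $\alpha<\chi$ and, for each $\rho<\alpha$ active at $\chi$, a $\rho$-reflecting colouring of $\alpha$. The order is end-extension.

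We check that $\mathbb F_\chi$ is ${<}\chi$-strategically closed. Let $\rho$ be active at $\chi$. Every regular cardinal below $\chi$ has a $\rho$-reflecting colouring: trivially below $\rho$, by Solovay's theorem at $\rho$, and by the earlier stages above $\rho$. By induction, so does every $\alpha<\chi$. Indeed, for limit $\alpha$ take a club of type $\cf\alpha$, colour its limit points according to their index, and colour the intervals between consecutive points by the inductive hypothesis. In particular, conditions can be extended to any length below $\chi$.

For a game of length $\delta<\chi$, fix $\rho$-reflecting colourings $e^\rho$ of $\delta$. At a limit round $i$, take the union of the earlier moves and give the next ordinal the colours $e^\rho(i)$. If $\cf i=\rho$, the earlier limit rounds ensure that this union is $\rho$-reflecting. So this strategy wins.

It follows as usual that the iteration preserves cofinalities and $\mathsf{GCH}$ and meets the general hypotheses of Lemma~\ref{lift}. Item (2) follows from the claim. The Cohen sets give item (1). They also define $\lhd$: order sets first by the least regular $\chi\ge\omega_3$ such that $H(\chi)$ contains them, and then by the first block of the Cohen subset of $\chi$ that codes them.

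For item (3), let $\kappa$ be supercompact and $\theta\ge\kappa$ regular. Choose a $\theta^{+3}$-supercompactness embedding $j:V_1\to M$ such that $\kappa$ is not $\theta^{+3}$-supercompact in $M$. The two models agree on $\theta$-supercompactness. So the iterations agree through stage $\theta^+$, and in $M$ no $\rho\in[\kappa,\theta]$ is active at any $\chi\ge j(\kappa)$. At such a stage $\chi$, take the union of all $j(p)(\chi)$ for $p\in G_{\le\theta}$. This family has size at most $\theta$. It is $\kappa$-directed, because the stages from $\kappa$ on are ${<}\kappa$-distributive. So the length of the union is attained or has cofinality in $[\kappa,\theta]$. In both cases the union is a condition, and Lemma~\ref{lift} applies.
\end{proof}

\subsection{A witness at every regular cardinal}\label{s4}
We now iterate the coding poset, using markings that can be recovered from earlier stages. In this section $V$ denotes $V_2$, and all choices in the definition of the iteration are $\lhd$-least. From now on, `plain' and $\rho^-$ refer to $V_2$.

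Stage $\mu\ge\omega_3$ forces with $\Code(\mu,m_\mu,A_\mu)$, using canonical functions and sets $u$ from $V$. It adds $w_\mu$ and clubs $C^\mu_\eta$. The set $A_\mu$ codes, in a fixed format, both $m_{\mu^+}$ and the $H(\mu^+)$ of $V[G_{<\mu}]$. There are three cases for $m_\mu$.

\medskip

First of all, let $\mu=\nu^+$ be plain. Let $m_\mu\in V$ be a marking for which all $S_{\eta,b}$ are stationary and every marked ordinal is a multiple of $\nu\cdot\omega$ of cofinality $\nu$. For $\gamma<\mu$ put
\[
D_\mu(\gamma)=\{\beta<\nu:\gamma+\beta+1\in C^\mu_0\}.
\]
No ordinal in $(\gamma,\gamma+\nu+1]$ is marked. So a condition with top $\gamma$ can be extended, with top $\gamma+\nu+1$, to give $D_\mu(\gamma)$ any value we like.

\medskip

Secondly, let $\mu$ be inaccessible. For an uncountable cardinal $\gamma<\mu$ of cofinality $\omega$, put $m_\mu(\gamma)=(\tau,b)$ if $\min C_0^{\gamma^{++}}=\omega\cdot\tau+b+1$. Nothing else is marked.

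\medskip

Thirdly, let $\mu=\lambda^+$ with $\lambda$ singular. Write $<^*$ for domination beyond some bound below $\lambda$. A \emph{frame} is a pair $(a,t)$, where $a$ is a cofinal set of plain cardinals below $\lambda$ with $|a|<\lambda$, and $t=\langle t_\xi:\xi<\mu\rangle$ is increasing and cofinal in $(\prod a,<^*)$. By $\mathsf{GCH}$, every such $a$ carries a frame. Put $\delta_\lambda=\omega_1$ if $\cf\lambda=\omega$, and $\delta_\lambda=\omega$ otherwise.

A \emph{$\lambda$-code} for $(\tau,b)\in\mu\times2$ is a set $x\subseteq\lambda$ with two properties. Its odd members describe $b$ and a well-ordering of type $\tau$. Its even members form a cofinal subset of $\lambda$ whose order type equals its minimum. Every pair has a $\lambda$-code. By the second property, $x\cap\lambda'$ is not a $\lambda'$-code for any $\lambda'<\lambda$.

Put $m^{a,t}(\gamma)=(\tau,b)$ if $\cf\gamma=\delta_\lambda$, the sequence $t\res\gamma$ has a least upper bound $g$ modulo bounded sets, and some $\lambda$-code $x$ for $(\tau,b)$ satisfies
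\[
D_\rho(g(\rho))=x\cap\rho^-\quad\text{for all large }\rho\in a.
\]
Fix in $V$ a frame $(a_\lambda,t^\lambda)$ with $\otp a_\lambda=\cf\lambda$, and let $m_\mu=m^{a_\lambda,t^\lambda}$.

\begin{defi}
A condition $p\in\PP$ is a function on an Easton set $s$ of regular cardinals $\ge\omega_3$. Each $p(\mu)$ is a triple $(u(\mu),h(\mu),\dot c(\mu))$ that $p\res\mu$ forces to be in $\Code(\mu,m_\mu,A_\mu)$. Only the third entry is a name. The order is the usual one for iterations. We call $(s,u,h)$ the \emph{shape} of $p$.
\end{defi}
Lemma~\ref{pres} shows inductively that each stage is well defined. The inaccessible and singular-successor stages need not be closed. We obtain lower bounds by using the earlier stages to leave the new tops unmarked.

Let $\nu\ge\omega_1$ be regular. Write $p'\le_\nu p$ if $p'\le p$ and $p'\res\nu^{++}=p\res\nu^{++}$. Such a $p'$, of shape $(s',u',h')$, \emph{outgrows} $p$ if the following hold for all $\mu\in s\setminus\nu^{++}$.
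\begin{itemize}
\item $h'(\mu)>h(\mu)$.
\item If $\mu$ is inaccessible, then $h'(\mu)$ exceeds some cardinal above $h(\mu)$, $\nu^{++}$, and $\sup(s\cap\mu)$.
\item If $\mu=\lambda^+$ with $\lambda$ singular, then $t^\lambda_{h(\mu)}<^*h'\res a_\lambda$ and $h\res a_\lambda<^*t^\lambda_{h'(\mu)}$.
\end{itemize}
Here $h$ and $h'$ are read as $0$ outside their domains. A \emph{$\nu$-run} is a $\le_\nu$-decreasing sequence in which each $p_{i+1}$ outgrows $p_i$.

\begin{lemma}\label{run}
Every condition is outgrown by another. Every $\nu$-run of limit length $\delta\le\nu$ has a $\le_\nu$-lower bound.
\end{lemma}
\begin{proof}
The first assertion follows by padding, once we have the following claim.
\begin{claim}
Let $X$ be an Easton set of singular cardinals and let $g_\lambda\in\prod a_\lambda$ for $\lambda\in X$. There is a function $g$ with Easton domain and $g(\rho)<\rho$, such that $g_\lambda<^*g\res a_\lambda$ for all $\lambda\in X$.
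\end{claim}
Use induction on $\Theta=\sup X$. A single $\lambda$ can be handled by a tail of $a_\lambda$ above $\cf\lambda$. So we may assume that $\Theta$ is a limit point of $X$, hence singular. Take a continuous sequence of cardinals $\langle\Theta_i:i<\tau\rangle$ cofinal in $\Theta$, with $\tau=\cf\Theta<\Theta_0$. Apply the inductive hypothesis to the parts of $X$ in $[0,\Theta_0]$ and in each $(\Theta_i,\Theta_{i+1}]$, and restrict each resulting function to its interval. Their union has Easton domain. At most $\tau$ members of $X$ remain, each of cofinality at most $\tau$. A pointwise supremum on at most $\tau$ coordinates above $\tau$ handles them. This proves the claim.

\medskip

Now let $\langle p_i:i<\delta\rangle$ be a $\nu$-run with shapes $(s_i,u_i,h_i)$, and put $s=\bigcup_is_i$. For $\mu\in s\setminus\nu^{++}$ let $\gamma_\mu=\sup_ih_i(\mu)$. At such a $\mu$, take the union of the $p_i(\mu)$ and add $\gamma_\mu$ to every closed set. Then make two adjustments.
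\begin{enumerate}
\item[(a)] If $\mu$ is plain, extend so that $D_\mu(\gamma_\mu)=\emptyset$.
\item[(b)] If $\mu$ is inaccessible, add the coordinate $\gamma_\mu^{++}$, with $c_0=\{0\}$.
\end{enumerate}
In (b), $\gamma_\mu$ is a cardinal above $\nu^{++}$ and above every member of $s\cap\mu$, so the coordinate is new. The domain remains Easton: if $\mu'$ is inaccessible, only the least member of $s\setminus\mu'$ can contribute a coordinate below $\mu'$ from above.

We check by induction on $\mu$ that this defines a condition. It suffices that $\gamma_\mu$ is forced to be unmarked. For plain $\mu$, this holds since $\cf\gamma_\mu\le\nu<\mu^-$. For inaccessible $\mu$, it holds by (b).

Let $\mu=\lambda^+$ with $\lambda$ singular. We may assume $\cf\delta=\delta_\lambda$. From some $i$ on, the functions $h_i$ increase pointwise on a fixed tail of $a_\lambda$, and they are cofinally interleaved with $t^\lambda\res\gamma_\mu$. Since $\cf\delta\ne\cf\lambda$, any upper bound dominates cofinally many of them beyond a single point. So $\rho\mapsto\gamma_\rho$ is the least upper bound of $t^\lambda\res\gamma_\mu$. Codes are nonempty, so $\gamma_\mu$ is unmarked by (a).
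\end{proof}

\begin{lemma}\label{pres}
Let $\mu\ge\omega_3$ and $\nu\ge\omega_1$ be regular.
\begin{enumerate}
\item $\PP_{<\mu}$ has a dense subset of size at most $\mu$, and forces that $\mu$ is regular with $\mu^{<\mu}=\mu$.
\item $\PP_{\le\mu}$ is $\mu^+$-cc and has a dense subset of size $\mu^+$.
\item Every $\nu$-sequence of ordinals in $V[G]$ lies in $V[G_{\le\nu}]$.
\end{enumerate}
Hence $V_3=V[G]$ satisfies $\ZFC+\mathsf{GCH}$ and has the same cofinalities as $V$.
\end{lemma}
\begin{proof}
Assume (1) and (2) below $\Theta$. We prove (3) for $\PP_{<\Theta}$ by induction on $\nu$.

Let $p$ be a condition and $D$ dense open. Choose $q_k\le p$ in $D$ such that the $q_k\res\nu^{++}$ form a maximal antichain below $p\res\nu^{++}$. By (2) there are at most $\nu^+$ of them. So their parts from $\nu^{++}$ on can be padded to one common shape. Mixing the names along the antichain gives $p'\le_\nu p$ such that $p'$ enters $D$ when its lower part is replaced by any $q_k\res\nu^{++}$. By Lemma~\ref{run} we can do this for $\nu$ dense sets in turn. Thus every $\nu$-sequence of ordinals lies in $V[G_{\le\nu^+}]$.

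If stage $\nu^+$ is present, Lemma~\ref{succ} applies to it. Indeed, $\nu$ is regular with $\nu^{<\nu}=\nu$ in $V[G_{\le\nu}]$ by the inductive hypotheses. Also $\PP_{\le\nu}$ is $\nu^+$-cc, so the sets $S_{\eta,b}$ remain stationary and conditions with $u\in V$ are dense. This gives (3).

Now let $\Theta=\mu$ be regular. The size bound in (1) follows from (2) and $\mathsf{GCH}$, as does the rest of (1) for plain $\mu$. For other $\mu$, item (3) puts each sequence of regular length below $\mu$ into an extension by a poset of size below $\mu$. So $\mu$ stays regular, and counting names gives $\mu^{<\mu}=\mu$. When $\mu=\lambda^+$, we use here that a subset of $\lambda$ is given by $\cf\lambda$ bounded pieces. Item (2) at $\mu$ follows from Lemma~\ref{code}. The argument for (3) also works for dense classes, which gives $\ZFC$ in the usual way.
\end{proof}

Next, we verify the hypothesis of \eqref{U}. At successors of singular cardinals we need it for many frames, since a rival to $w_\mu$ may bring its own.

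\begin{lemma}\label{stat}
In $V_3$, each set $S_{\eta,w_\mu(\eta)}$ defined from $m_\mu$ is stationary. If $\mu=\lambda^+$ with $\lambda$ singular, the same holds for $m^{a,t}$ whenever $(a,t)\in V$ is a frame with $a\supseteq a_\lambda$.
\end{lemma}
\begin{proof}
By Lemma~\ref{pres} we may work with $\PP_{\le\mu}$. The plain case is Lemma~\ref{succ}. In the other cases, let $\dot C$ name a club in $\mu$ and let $p_0\res\mu$ force $w_{p_0(\mu)}(\eta)=b$. For $\eta'\ne\eta$, fix in $V$ a club $B_{\eta'}$ on which $f_{\eta'}$ and $f_\eta$ differ.

Build an $\omega_1$-run from $p_0$, of length $\omega$ if $\mu$ is inaccessible and of length $\delta_\lambda$ otherwise. Arrange that the interval $(h_i(\mu),h_{i+1}(\mu))$ contains an ordinal that $p_{i+1}$ forces into $\dot C$. Arrange also that it meets the intersection of the $B_{\eta'}$ for $\eta'\in u_i(\mu)\setminus\{\eta\}$. If $\mu=\lambda^+$, impose the third clause of outgrowing for $(a,t)$ as well.

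Put $\gamma=\gamma_\mu$. Form the lower bound as in Lemma~\ref{run}, with one change. If $\mu$ is inaccessible, use $c_0=\{\omega\cdot f_\eta(\gamma)+b+1\}$ at $\gamma^{++}$. If $\mu=\lambda^+$, fix a $\lambda$-code $x\in V$ for $(f_\eta(\gamma),b)$ and set $D_\rho(\gamma_\rho)=x\cap\rho^-$ for $\rho\in a\cap s$.

The ordinals $\gamma_{\mu'}$ for $\mu'<\mu$ remain unmarked. The only new possibility is that $\mu'$ is the successor of a singular $\lambda'<\lambda$, and a mark there would make $x\cap\lambda'$ a $\lambda'$-code. The ordinal $\gamma$ gets the mark $(f_\eta(\gamma),b)$. In the singular case this holds for both $m_\mu$ and $m^{a,t}$, by the computation of least upper bounds in Lemma~\ref{run}. This mark is permitted at coordinate $\eta$ by the choice of $b$. It is irrelevant at the other coordinates $\eta'$ because $\gamma\in B_{\eta'}$. So we have a condition, and it forces $\gamma\in\dot C\cap S_{\eta,b}$.
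\end{proof}

\begin{lemma}\label{sc}
Every supercompact cardinal of $V_1$ is supercompact in $V_3$.
\end{lemma}
\begin{proof}
Let $\kappa$ be such a cardinal and $\theta\ge\kappa$ regular. Lemma~\ref{prep}(3) gives an embedding $j:V\to M$ as in Lemma~\ref{lift}. We construct the required condition.

Let $(s,u,h)$ range over all shapes in $V$ with $s\subseteq[\kappa,\theta]$. Put $s^*=\bigcup j(s)$, and for $\mu\in s^*$ put
\[
u^*(\mu)=\bigcup j(u)(\mu),\qquad h^*(\mu)=\sup j(h)(\mu).
\]
There are at most $\theta^+$ shapes, so $(s^*,u^*,h^*)$ is a shape in $M$. Any $\omega_1$ shapes are strictly dominated by a single one. Hence $\omega_1<\cf h^*(\mu)\le\theta^+<j(\kappa)$, and so $h^*(\mu)$ is unmarked in all three cases.

By padding, every shape is dominated by that of a member of $G_{\le\theta}$. At $\mu\in s^*$, take a name for the union of the $j(p)(\mu)$ for $p\in G_{\le\theta}$, with $h^*(\mu)$ added to each closed set. By induction on $\mu$, this defines a condition of shape $(s^*,u^*,h^*)$ that forces each such $j(p)$ into the generic filter.
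\end{proof}

\subsection{The collapse and singular cardinals}\label{s5}
We connect $z_0$ with the witnesses above $\kappa:=\kappa_1$. The same forcing lets us identify the power sets of singular cardinals.

In $L[z_0]$, fix an enumeration of ${}^{<\omega_1}\omega_2$ and let $I\subseteq E^{\omega_2}_{\omega_1}$ be its set of approachable ordinals. Fix there also an enumeration $\langle y_\xi:\xi<\omega_2\rangle$ of ${}^{\omega_1}\omega_2$ and surjections $e_\gamma:\omega_1\to\gamma$. Following Sierpi\'nski's classical argument, put $c_i(\gamma)=y_{e_\gamma(i)}(i)$ for $i<\omega_1$ and $\gamma\in I$.

For some $i$, all fibres of $c_i$ are stationary in $V_3$. Otherwise there is $\xi$ such that each $c_i^{-1}(y_\xi(i))$ is nonstationary, although these $\omega_1$ sets cover $I\setminus(\xi+1)$. Renaming colours, we obtain in $L[z_0]$ a map
\[
c:I\to(\omega_2\times2)\cup\{*\}
\]
with all fibres stationary in $V_3$.

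Let $K$ be $\Col(\omega_2,{<}\kappa)$-generic over $V_3$. In $V_3[K]$ the fibres remain stationary and $\diamondsuit(c^{-1}(*))$ holds. Define a marking $m$ of $\omega_2$ as follows. Put $m(\gamma)=c(\gamma)$ if $c(\gamma)\in\gamma\times2$. On $c^{-1}(*)$ use the marking given by $\diamondsuit$, keeping only the values $(\tau,b)$ with $\tau\ge\gamma$. Every $S_{\eta,b}$ is stationary, and for $\eta<\omega_2$ it agrees with $c^{-1}(\eta,b)$ on a club.

Let $A:\kappa\to2$ code $K$, $\langle w_\mu:\mu<\kappa\rangle$, and $H(\kappa)^{V_3[K]}$, with $A\res\omega_2$ coding $m$. Let $V_4$ be the extension of $V_3[K]$ by $\Code(\omega_2,m,A)$, with generic function $w_*$. By Lemmas \ref{code} and~\ref{succ}, the forcing from $V_3$ to $V_4$ is countably closed, is $\kappa$-cc, has size $\kappa$, and adds no $\omega_1$-sequences. So it preserves the supercompact cardinals above $\kappa=\omega_3^{V_4}$ and the stationary subsets of every regular $\mu\ge\kappa$. We work in $V_4$ from now on.

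\begin{lemma}\label{star}
The set $z_0$ pins down $w_*$.
\end{lemma}
\begin{proof}
Require of $w:\kappa\to2$ that, in $L[w,z_0]$, each $c^{-1}(\eta,1-w(\eta))$ for $\eta<\omega_2$ is nonstationary, and that $w$ obeys the marking coded by the even bits of $w\res\omega_2$. This holds of $w_*$ by Lemma~\ref{code}. By Lemma~\ref{succ}, the first requirement forces $w\res\omega_2=w_*\res\omega_2$. So the coded marking is $m$, and \eqref{U} gives $w=w_*$.
\end{proof}

\begin{defi}
Let $\lambda$ be singular. An inner model $N$ of $\ZFC$ is \emph{adequate at $\lambda$} if $\lambda$ is singular in $N$ and $(\lambda^+)^N=\lambda^+$, and if $N$ thinks that $\lambda^+$ has $\rho$-reflecting colourings for cofinally many $\rho<\lambda$.
\end{defi}

\begin{lemma}\label{cover}
If $N$ is adequate at $\lambda$ and $H(\lambda)\subseteq N$, then $\mathcal P(\lambda)\subseteq N$.
\end{lemma}
\begin{proof}
The cardinal $\lambda$ is a strong limit, and $N$ computes all cofinalities below $\lambda^+$ correctly. Fix in $N$ a continuous cofinal sequence $\langle\lambda_i:i<\cf\lambda\rangle$ of cardinals above $\kappa$.

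First of all, suppose $\cf\lambda>\omega$. Fix in $N$ enumerations of each $\mathcal P(\lambda_i)$ in type $\lambda_i^+$, and injections of their proper initial segments into $\lambda_i$. For $x,y\subseteq\lambda$, write $x\preceq y$ if $x\cap\lambda_i$ is enumerated no later than $y\cap\lambda_i$ for stationarily many $i$. For such $i$, the set $x\cap\lambda_i$ is determined by $y$ and an ordinal below $\lambda_i$. By Fodor's lemma, these ordinals are bounded below $\lambda$ on a stationary set. So $x$ is computed from $y$, the fixed data, and an element of $H(\lambda)$. Any two sets are $\preceq$-comparable. If $x\notin N$, it follows that $y\preceq x$ for all $y\in\mathcal P(\lambda)\cap N$. Then there are only $\lambda$ such $y$, contradicting $(\lambda^+)^N=\lambda^+$.

\medskip

Secondly, suppose $\cf\lambda=\omega$. It suffices to show that every $x:\omega\to\lambda$ is in $N$. Choose in $N$ a sequence of $\rho_k$-reflecting colourings $d_k$ of $\lambda^+$, with the $\rho_k$ cofinal in $\lambda$. As $N$ contains all reals, we may pass to a subsequence and assume $x(k)<\rho_k$. Each $d_k$ is really $\rho_k$-reflecting, since $\mathcal P(\rho_k)\subseteq N$. So each colour occurs on a stationary subset of $E^{\lambda^+}_\omega$. In $N$, cover each $\beta<\lambda^+$ by closed sets $F(n,\beta)$, for $n<\omega$, of size at most $\lambda_n$.

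Let $j:V_3\to M$ be a $\lambda^+$-supercompactness embedding for $\kappa$. It lifts to $V_4$ after a countably closed forcing. Indeed, first add the rest of the collapse. We have $j(m)=m$ and $j(A)\res\kappa=A$, and $j$ fixes each condition of the coding poset. Restriction to the coordinates below $\kappa$ projects the image of the coding poset onto the original one. This projection commutes with greatest lower bounds of countable decreasing sequences, so its quotient is countably closed.

In that extension, the ordinal $\lambda^+$ has uncountable cofinality and the colour classes above remain stationary. Put $\delta=\sup j[\lambda^+]<j(\lambda^+)$. For some $n$, the set
\[
B=\{\alpha<\lambda^+:j(\alpha)\in j(F)(n,\delta)\}
\]
is unbounded. It contains its limit points of cofinality $\omega$, because $j$ is continuous there. So we can pick $\alpha_k\in B$ with $d_k(\alpha_k)=x(k)$. The sequence $\langle\alpha_k:k<\omega\rangle$ lies in $V_4$. By elementarity, its range is included in some $F(n,\beta)$. Since $H(\lambda)\subseteq N$, the sequence lies in $N$, and therefore so does $x$.
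\end{proof}

\begin{lemma}\label{frames}
Let $\mu=\lambda^+$ with $\lambda$ singular. Then $w_\mu$ is the only function that obeys $m^{a,t}$ for some frame $(a,t)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{pres} and the size of the last forcing, every subset of $\lambda$ of size below $\lambda$ is covered by such a set in $V_2$. For the same reason, frames of $V_2$ remain frames.

The frame $(a_\lambda,t^\lambda)$ still defines $m_\mu$. Indeed, if $\cf\lambda=\omega$, then $\prod a_\lambda$ is unchanged. Otherwise the relevant least upper bounds are pointwise suprema of countably many functions. So $w_\mu$ has the stated property.

Now let $(a',t')$ be any frame. Take a frame $(a,t)\in V_2$ with $a\supseteq a'\cup a_\lambda$. For club many $\gamma$, the restrictions to $a'$ of the members of $t\res\gamma$ are cofinally interleaved with $t'\res\gamma$. For such $\gamma$, a least upper bound of $t\res\gamma$ restricts to one of $t'\res\gamma$. So $m^{a',t'}$ extends $m^{a,t}$ on a club. Lemma~\ref{stat} and \eqref{U} finish the proof.
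\end{proof}

\subsection{The recursion}\label{s6}
We now obtain the witnesses one after another, each as the only answer to a question posed using the earlier ones.

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{sc} and the size of the last forcing, the supercompact cardinals above $\kappa$ survive in $V_4$. It remains to show that $V_4$ satisfies $V=\Imp$.

For a cardinal $\chi\ge\kappa$, let $z_\chi$ code $w_*$ and $\langle w_\mu:\mu<\chi\rangle$. For regular $\mu\ge\kappa$, each subset of $\mu$ has a name in $H(\mu^+)^{V_3}$ for the last forcing. So Lemmas \ref{code} and~\ref{pres} give
\begin{equation}\tag{$*$}\label{all}
H(\mu^+)\subseteq L[w_*,w_\mu].
\end{equation}
It therefore suffices to show by induction that every $z_\chi$ is in $\Imp$. For $\chi=\kappa$, this follows from Lemmas \ref{pin}, \ref{first}, and~\ref{star}. Note also that $z_{\lambda^+}$ carries the same information as $z_\lambda$ when $\lambda$ is singular.

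\medskip

Let $\mu\ge\kappa$ be regular with $z_\mu\in\Imp$. We show that $z_\mu$ pins down $w_\mu$, which gives $z_{\mu^+}\in\Imp$.

If $\mu$ is plain or inaccessible in $V_2$, then $m_\mu$ can be read off from $z_\mu$. Require that $w$ obeys $m_\mu$ in $L[w,z_\mu]$. This holds of $w_\mu$ by \eqref{all}, and of nothing else by Lemma~\ref{stat} and \eqref{U}.

If $\mu=\lambda^+$ with $\lambda$ singular, require that $N=L[w,z_\mu]$ is adequate at $\lambda$ and that, in $N$, $w$ obeys $m^{a,t}$ for some frame. Any such $N$ includes $H(\lambda)$ by \eqref{all}, and hence $\mathcal P(\lambda)$ by Lemma~\ref{cover}. So its frame is a true frame and it computes the marking correctly. Lemma~\ref{frames} then gives $w=w_\mu$.

Conversely, $w_\mu$ meets this requirement by \eqref{all}, provided that the colourings of Lemma~\ref{prep}(2) are still $\rho$-reflecting for $\rho>\kappa$. They are, because stationary subsets of $E^\rho_\omega$ are preserved from $V_2$ to $V_4$. Indeed, $\PP_{<\rho}$ is $\rho$-cc, stage $\rho$ is countably closed, later stages add no subsets of $\rho$, and the last forcing is small.

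\medskip

Finally, let $\chi>\kappa$ be a limit cardinal. By induction and \eqref{all}, $\Imp$ contains all bounded subsets of $\chi$, so $H(\chi)\in\Imp$. The characterisations above are uniform in $\mu$. They define $\langle w_\mu:\mu<\chi\rangle$ by recursion over $H(\chi)$ from the parameter $z_\kappa$. Hence $z_\chi\in\Imp$.
\end{proof}

We do not know whether the two supercompact cardinals used in the proof can be dispensed with. Nor does the proof decide whether $V=\Imp$ is compatible with huge cardinals, since the forcing of Section~\ref{s3} is tailored to supercompactness.

\end{document}
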